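# Complete groupoid metrics and a converse to the linearization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Hoyo and Fernandes proved that proper Lie groupoids admit 2-metrics and that a 2-metric gives a weak linearization. We show, without assuming properness, that two completeness conditions upgrade this to a full and to an invariant linearization. We prove the converse statements for all groupoids with Hausdorff orbit space and orthogonal normal representations. For proper groupoids this settles a conjecture of del Hoyo and de Melo, and it shows that invariant linearizability depends only on the partition into orbits. We also determine which metrics on the objects of a proper groupoid extend to 2-metrics. They are always $C^0$-dense among the transversely invariant metrics, but need not be $C^1$-dense.

## 1. Introduction

### 1.1 Definitions

Manifolds are Hausdorff and second countable, and may be disconnected. Let $G\rightrightarrows M$ be a Lie groupoid. Write $\pi:M\to X=M/G$ for the orbit map, $A=\ker ds|_M$ for the algebroid, $\rho=dt|_A$ for its anchor, and $G_U=s^{-1}(U)\cap t^{-1}(U)$.

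Arrows act on the normal spaces $N_x=T_xM/\rho(A_x)$ and on the conormal spaces $N_x^*\subset T_x^*M$. A **0-metric** is a Riemannian metric on $M$ for which this action is isometric [PPT]. We call $G$ **orthogonal** if each isotropy group $G_x$ preserves some inner product on $N_x$.

View a point of the nerve $G^{(k)}$ as a family of arrows $g_{ij}:x_j\to x_i$, $0\le i,j\le k$, with $g_{ij}g_{jl}=g_{il}$. An injection $\alpha:\{0,\dots,m\}\to\{0,\dots,k\}$ induces a submersion $\alpha^*:G^{(k)}\to G^{(m)}$.

For $1\le n\le\infty$, an **$n$-metric** is a family of metrics $\eta^{(k)}$ on $G^{(k)}$, one for each integer $0\le k\le n$, making all the maps $\alpha^*$ Riemannian submersions. For $n=1,2$ this is the notion of [HF1], listed together with the metrics it induces. For $n=\infty$ it is called a **simplicial metric**. The metric $\eta^{(0)}$ is always a 0-metric [HF1], and we say that it *extends* to the $n$-metric.

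Let $S\subset M$ be a saturated embedded submanifold. Its linear model is the normal groupoid $\nu(G_S)\rightrightarrows\nu(S)$. A **linearization** around $S$ is an isomorphism $\nu(G_S)_V\cong G_U$ that is the identity on $G_S$, where $V\subset\nu(S)$ and $U\subset M$ are open neighbourhoods of $S$. It is **invariant** if $U$ and $V$ are saturated. A *weak* linearization only identifies some open subgroupoids containing $G_S$.

### 1.2 The best previous results

* Del Hoyo and Fernandes [HF1] proved that every proper groupoid has a simplicial metric, and that any 2-metric gives a *weak* linearization around $S$. They deduced a linearization when $G$ is proper, and an invariant one when $s$ is proper. This extends [W, Z, CS].
* Crainic and Struchiner [CS, Problem 0.1] posed the problem of characterizing invariant linearizability. Del Hoyo and de Melo [HM] proved two results for *proper* $G$. A 2-metric with $\eta^{(0)}$ complete gives invariant linearizations around orbits. Invariant linearizability around all orbits gives a complete *0-metric*. They conjectured that it gives a *2-metric* with $\eta^{(0)}$ complete, and proved this for regular groupoids.
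* The obstacle in [HM] is the problem of extending 0-metrics. On a proper groupoid, a 0-metric extends to a 2-metric if the groupoid is regular [HM], or if it extends to a 1-metric [HF2, §3.1]. A non-extendable 0-metric on a non-proper groupoid appears in [HF1].

### 1.3 New results

Call an $n$-metric **complete** if $\eta^{(1)}$ is complete. All the $\eta^{(k)}$ are then complete (§3). Call it **relatively complete** if a path $\gamma:[0,1)\to G$ of finite length converges whenever $s\gamma$ and $t\gamma$ converge. On a proper groupoid every $n$-metric is relatively complete.

**Theorem A.** *Let $G$ be any Lie groupoid with a 2-metric, and let $S$ be a saturated embedded submanifold.*

1. *If the metric is relatively complete, the exponential map gives a linearization around $S$.*
2. *If it is complete, the exponential map gives an invariant linearization. If moreover $S$ is closed, one can take $U$ to be the whole complement of the cut locus of $S$ in the components of $M$ that meet $S$.*
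3. *If $G$ is source-connected or proper, the metric is complete as soon as $\eta^{(0)}$ is complete.*

For instance, every source-connected Riemannian groupoid over a compact manifold is invariantly linearizable around every such $S$.

The converse involves a metric-free condition. Call an orbit $O$ **tame** if there are a saturated open set $W\supset O$ and a smooth function $f:W\to[0,\infty)$ such that:

* the map $(f,\pi):W\to\mathbb R\times\pi(W)$ is proper;
* there are arbitrarily large numbers that are regular values of $f|_{O'}$ simultaneously for all orbits $O'\subset W$.

**Theorem B.** *Let $G$ be a Lie groupoid with Hausdorff orbit space.*

1. *The following are equivalent:*
   * *(a) $G$ is orthogonal and linearizable around every orbit;*
   * *(b) $G$ has a relatively complete 2-metric;*
   * *(c) $G$ has a relatively complete simplicial metric.*
2. *If (a)–(c) hold, the following are equivalent:*
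   * *(i) $G$ is invariantly linearizable around every orbit;*
   * *(ii) $G$ is invariantly linearizable around every saturated embedded submanifold;*
   * *(iii) every orbit is tame;*
   * *(iv) $G$ has a complete 0-metric;*
   * *(v) $G$ has a complete 2-metric;*
   * *(vi) $G$ has a complete simplicial metric.*
3. *If (a)–(c) hold, $G$ is invariantly linearizable around a given orbit if and only if that orbit is tame.*

*In particular, $G$ has a complete 2-metric if and only if it is orthogonal and invariantly linearizable around every orbit.*

Proper groupoids have Hausdorff orbit space, and they satisfy (b) by [HF1]. Tameness refers only to the partition of $M$ into orbits. This gives the following.

**Corollary C.** *For every proper Lie groupoid, (i)–(vi) are equivalent. In particular, the conjecture of del Hoyo and de Melo is true. Two proper groupoids over $M$ with the same orbits are invariantly linearizable around exactly the same orbits.*

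Finally we solve the extension problem for 0-metrics on proper groupoids. We describe a metric by its dual, the **cometric** $q:T^*M\to TM$. For a linear map $L$ we write $L_*q=LqL^*$. For a bundle map $B:T^*M\to A$, put
$$\beta(B)=\rho B+(\rho B)^*,\qquad \mathcal I=\{\beta(B): B\text{ smooth}\}\subset\Gamma(S^2TM).$$

A proper groupoid carries a smooth left-invariant family of probability densities $\mu_y$ on the fibres $t^{-1}(y)$, with $t$ proper on the support of the family [C; HF1, Appendix]. Fix such a family and a splitting $\sigma:s^*TM\to TG$ of $ds$. Put
$$\lambda_g=dt\circ\sigma_g,\qquad \operatorname{Av}(q)_y=\int_{t^{-1}(y)}(\lambda_g)_*q_{s(g)}\,d\mu_y(g).$$

**Theorem D.** *Let $G$ be proper, and let $\eta$ be a metric on $M$ with cometric $q$.*

1. *The following are equivalent: (a) $\eta$ extends to a 1-metric; (b) $\eta$ extends to a simplicial metric; (c) $q-\operatorname{Av}(q)\in\mathcal I$. If $G$ is source-connected, they are also equivalent to: (d) $\mathcal L_{\rho(a)}q\in\mathcal I$ for all compactly supported $a\in\Gamma(A)$.*
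2. *Suppose $\eta$ is a 0-metric, and let $\varepsilon:M\to(0,\infty)$ be continuous. Then some simplicial metric induces the same inner products as $\eta$ on all $N_x$ and satisfies $(1+\varepsilon)^{-1}\eta<\eta^{(0)}<(1+\varepsilon)\eta$.*
3. *The compact groupoid $SU(2)\ltimes S^4$, where $S^4=\mathbb C^2\cup\{\infty\}$, has a 0-metric that is not a $C^1$-limit of metrics extending to 1-metrics.*

Condition (d) is the definition of a *module singular Riemannian foliation* in [NS], following [KS]. Its necessity is noted in [NS].

The two main new tools are a deformation lemma for $n$-metrics (Lemma 2.1) and an inequality for the distance to infinity of a product of arrows (Lemma 3.1). We also use Moser's path method, the gauge trick of [HF1], the lifting of normal geodesics as in [HM], and the idea of [H, HM] of forcing completeness with disjoint thick walls.

## 2. Changing the metric on the objects

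In this section $G$ is arbitrary. A submersion $p$ is Riemannian exactly when $(dp)_*$ carries cometric to cometric at every point. This condition is linear in the cometrics, which gives the following rule.

**Gluing.** Let $\chi_i\ge0$ be a locally finite family of smooth invariant functions on $M$ with positive sum, supported in saturated open sets $W_i$. Let $q_i^{(k)}$ be the cometrics of an $n$-metric on $G_{W_i}$. Then $\sum_i\chi_iq_i^{(k)}$ defines an $n$-metric on $G$. Here $\chi_i$ is evaluated at any vertex. In particular, an $n$-metric can be rescaled by a positive invariant function.

**Lemma 2.1.** *Let $(\bar q^{(k)})$ be the cometrics of an $n$-metric, $1\le n\le\infty$. Every cometric $q$ on $M$ with $q-\bar q^{(0)}\in\mathcal I$ extends to an $n$-metric.*

*Proof.* The groupoid acts on $G^{(k)}$ at the $i$-th vertex: an arrow $h$ with source $x_i$ replaces $g_{ij}$ by $hg_{ij}$ and $g_{ji}$ by $g_{ji}h^{-1}$, for $j\neq i$. Differentiating at the units gives bundle maps $\iota_i:x_i^*A\to TG^{(k)}$. For $k=0$ we have $\iota_0=\rho$. From the definition,
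$$d\alpha^*\circ\iota_{\alpha(j)}=\iota_j,\qquad d\alpha^*\circ\iota_i=0\ \ (i\notin\operatorname{im}\alpha),\qquad x_j\circ\alpha^*=x_{\alpha(j)}.\tag{1}$$

Write $q=\bar q^{(0)}+\beta(B)$. For $\tau\in[0,1]$, the tensor $q_\tau=(1-\tau)\bar q^{(0)}+\tau q$ is positive definite. Define
$$\theta_\tau=Bq_\tau^{-1}:TM\to A,\qquad \Theta^{(k)}_\tau=\sum_{i=0}^k\iota_i\circ\theta_\tau\circ dx_i\in\operatorname{End}(TG^{(k)}).$$
By (1), $d\alpha^*\,\Theta_\tau^{(k)}=\Theta_\tau^{(m)}\,d\alpha^*$.

In each tangent space, solve the linear equation $\dot\Phi_\tau^{(k)}=\Theta_\tau^{(k)}\Phi_\tau^{(k)}$ with $\Phi_0^{(k)}=\mathrm{id}$. The solutions exist on $[0,1]$. They are smooth bundle automorphisms covering the identity, and $d\alpha^*\,\Phi_\tau^{(k)}=\Phi_\tau^{(m)}\,d\alpha^*$. Hence the tensors $Q_\tau^{(k)}=(\Phi_\tau^{(k)})_*\bar q^{(k)}$ are positive definite and form an $n$-metric for every $\tau$.

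The tensor $Q_\tau^{(0)}$ solves the linear equation
$$\dot Q=\rho\theta_\tau Q+Q(\rho\theta_\tau)^*,\qquad Q_0=\bar q^{(0)}.$$
So does $q_\tau$, because $\rho\theta_\tau q_\tau=\rho B$ and $\dot q_\tau=\beta(B)$. Therefore $Q_1^{(0)}=q$. ∎

Thus open convex conditions on $\eta^{(0)}$ can be solved one point at a time.

**Lemma 2.2.** *Let $\bar q$ be a cometric on $M$ that extends to an $n$-metric. Let $\mathcal O\subset S^2TM$ be an open set of positive definite tensors with convex fibres. Suppose each fibre $\mathcal O_x$ contains a tensor that agrees with $\bar q_x$ as a quadratic form on $N_x^*$. Then $\mathcal O$ has a smooth section that agrees with $\bar q$ on every $N_x^*$ and extends to an $n$-metric.*

*Proof.* The kernel of $S^2T_xM\to S^2N_x$ consists exactly of the tensors $\beta(B_x)$ with $B_x:T_x^*M\to A_x$ linear. So for each $x$ there is $B_x$ with $\bar q_x+\beta(B_x)\in\mathcal O_x$. Any smooth extension of $B_x$ has the same property near $x$. By convexity, an ordinary partition of unity gives a global $B$ such that $\bar q+\beta(B)$ is a section of $\mathcal O$. Apply Lemma 2.1. ∎

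## 3. The distance to infinity

Let $P$ be a Riemannian manifold. A *ray* is a piecewise smooth path $[0,1)\to P$. Let $r(p)$ be the infimum of the lengths of the non-convergent rays starting at $p$, with $\inf\emptyset=\infty$. We use four elementary facts.

* **(R1)** A ray of finite length that stays in a compact set converges. Hence $r>0$.
* **(R2)** $r(p)\le r(p')+d(p,p')$. So $r:P\to(0,\infty]$ is continuous and has a positive lower bound on each compact set. The manifold is complete if and only if $r\equiv\infty$.
* **(R3)** A ray of finite length along which $r$ has a positive lower bound converges, since some tail of it is shorter than that bound.
* **(R4)** In a Riemannian submersion, projection does not increase length and horizontal lifting preserves it. A horizontal lift can be continued whenever it converges at the end of its interval of definition. In particular, a path of length less than $r(e)$ starting at the image of $e$ lifts to a path starting at $e$.

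By (R4), an $n$-metric is complete if and only if it is relatively complete and $\eta^{(0)}$ is complete. In that case each $\eta^{(k)}$ is complete, because $G^{(k)}$ is closed in $G^k$ and its projections to $G$ do not increase length. By (R1), metrics on proper groupoids are relatively complete. This proves Theorem A(3) for proper $G$.

**Lemma 3.1.** *For any 2-metric, the function $r$ of $(G,\eta^{(1)})$ satisfies*
$$r(g^{-1})=r(g),\qquad r(gh)\ge\min\{r(g),r(h)\}.$$

*Proof.* Inversion is an isometry, which gives the equality.

Let $\gamma$ be a ray from $gh$ of length less than $\min\{r(g),r(h)\}$. Lift it horizontally along the multiplication $G^{(2)}\to G$, starting at $(g,h)$, on a maximal interval $[0,b)$. The two components of the lift start at $g$ and $h$ and are no longer than $\gamma$, so both converge at $b$. Since $G^{(2)}$ is closed in $G\times G$, the lift converges. By (R4), $b=1$. Hence $\gamma$ converges. ∎

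**Proof of Theorem A(3) for source-connected $G$.** Every component of $G$ contains a unit. By (R2), it suffices to show that every ray $\gamma$ of finite length $L$ starting at a unit $1_x$ converges.

Let $W\subset M$ be the open ball of radius $L+1$ about $x$. It is relatively compact, so there is $\varepsilon>0$ with $r(1_y)>\varepsilon$ for all $y\in W$. By Lemma 3.1,
$$\Gamma=\{g\in G_W:r(g)>\varepsilon\}$$
is an open subgroupoid of $G_W$ containing all its units. Each source fibre of $G_W$ is partitioned into open cosets $\Gamma g$. Hence $\Gamma$ contains every arrow that can be joined to a unit inside a source fibre of $G_W$.

Put $c=s\gamma$, and let $\ell[u,\tau]$ be the length of $\gamma|_{[u,\tau]}$. Define a continuous path $\delta:(-1,1)\to G$ by
$$\delta(u)=\gamma(u)\quad(u\ge0),\qquad \delta(u)=1_{c(|u|)}\quad(u\le0).$$
For $|u|\le\tau<1$, let $T(u,\tau)$ be the endpoint of the $s$-horizontal lift of $c|_{[|u|,\tau]}$ starting at $\delta(u)$, if that lift exists. Its source is $c(\tau)\in W$. Its target lies within distance $\ell[0,|u|]+\ell[|u|,\tau]\le L$ of $x$, so it is also in $W$.

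Call $\tau$ *good* if $T(u,\tau)$ exists for all $|u|\le\tau$. In that case $u\mapsto T(u,\tau)$ is a continuous path from $1_{c(\tau)}$ to $\gamma(\tau)$ in a source fibre of $G_W$. So $r>\varepsilon$ along this path.

Clearly $0$ is good. Suppose $\tau$ is good, $\tau'>\tau$, and $\ell[\tau,\tau']<\varepsilon$. Then $T(u,\tau')$ exists by (R4) in each of the following cases:

* if $|u|\le\tau$, because $r(T(u,\tau))>\varepsilon$;
* if $-\tau'\le u<-\tau$, because $r(\delta(u))>\varepsilon$;
* if $\tau<u\le\tau'$, because $r(\gamma(u))>\varepsilon-\ell[\tau,u]>\ell[u,\tau']$.

So $\tau'$ is good. It follows that every $\tau<1$ is good. Thus $r>\varepsilon$ along $\gamma$, and $\gamma$ converges by (R3). ∎

Some hypothesis on $G$ is needed in A(3). Consider the bundle of groups over $\mathbb R$ with fibre $\mathbb Z$ away from $0$ and trivial fibre at $0$. It has a 2-metric with Euclidean $\eta^{(0)}$, but it is not linearizable at $0$ [HF1, §5.1].

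## 4. Proof of Theorem A(1) and A(2)

Identify normal bundles with orthogonal complements. Since $G_S=s^{-1}(S)=t^{-1}(S)$, a vector $\xi\in\nu(G_S)$ is horizontal for both $s$ and $t$. Thus $|ds\,\xi|=|\xi|=|dt\,\xi|$, and the geodesic of $\xi$ projects to the geodesics of $ds\,\xi$ and $dt\,\xi$.

We use weak linearization in the following form, established in the proof of [HF1, Theorem 5.11].

> **(L)** Let $V\subset\nu(S)$ be an open neighbourhood of the zero section on which $\exp$ is defined and is an open embedding. Then
> $$\tilde V=\{\xi\in\nu(G_S)_V:\exp\xi\text{ is defined}\}$$
> is an open subgroupoid, and $\exp$ maps it isomorphically onto an open subgroupoid of $G$.

Let
$$\Omega=\{v\in\nu(S):\exp v\text{ is defined and }d(\exp v,S)=|v|\},$$
and let $V_0$ be its interior. Since $S$ is embedded, $V_0$ contains the zero section.

If $w\in V_0$, its geodesic minimizes the distance to $S$ slightly beyond time $1$. A geodesic does not minimize past a focal point, and a minimizing path has no corner. Hence $d\exp$ is invertible at $w$, and
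$$w'\in\nu(S),\quad \exp w'=\exp w,\quad |w'|\le|w|\quad\Longrightarrow\quad w'=w.\tag{2}$$
So $\exp|_{V_0}$ is an open embedding. Let $r_M$ be the function $r$ of $(M,\eta^{(0)})$, and set
$$V=\{v\in V_0:|v|<r_M(\exp v)\},\qquad U=\exp V.$$
The set $V$ is an open neighbourhood of the zero section, so (L) applies.

**Proof of A(1).** We show that $\tilde V=\nu(G_S)_V$ and that $\exp\tilde V=G_U$.

Let $\xi\in\nu(G_S)_V$, and suppose its geodesic is defined on $[0,b)$ with $b\le1$. Both projections of the geodesic converge at $b$. By relative completeness the geodesic converges, and therefore extends. So $\xi\in\tilde V$.

Now let $g\in G_U$, with $s(g)=\exp v$, $t(g)=\exp w$ and $v,w\in V$. Since $\exp\tilde V$ is closed under inversion, we may assume $|v|\le|w|$.

Lift the geodesic $\tau\mapsto\exp((1-\tau)v)$ horizontally along $s$, starting at $g$. Suppose the lift is defined on $[0,b)$ with $b\le 1$. Its source converges at $b$. Its target also converges, being a path from $t(g)$ of length at most $|v|\le|w|<r_M(t(g))$. By relative completeness and (R4), the lift exists on $[0,1]$.

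The lift is a geodesic that ends orthogonally on $G_S$. Reversing it gives $g=\exp\xi$ with $\xi\in\nu(G_S)$ and $ds\,\xi=v$. The vector $w'=dt\,\xi$ satisfies $\exp w'=\exp w$ and $|w'|=|v|\le|w|$. By (2), $w'=w$. Hence $\xi\in\tilde V$. ∎

**Proof of A(2).** Now $r_M\equiv\infty$, so $V=V_0$. All geodesics and all horizontal lifts exist.

Given an arrow $g:x\to y$, a path from $x$ to $S$ lifts horizontally along $s$ to a path from $g$ to $G_S$. The target of the lift is a path from $y$ to $S$ of no greater length. So $d(\cdot,S)$ is constant on orbits.

For $\xi\in\nu(G_S)$, the arrow $\exp\xi$ joins $\exp(ds\,\xi)$ to $\exp(dt\,\xi)$, and $|ds\,\xi|=|dt\,\xi|$. Therefore $\Omega$ is saturated in the linear model. Saturations of open sets are open, so its interior $V$ is saturated.

If $s(g)=\exp v$ with $v\in V$, lifting as in the proof of A(1) gives $g=\exp\xi$ with $ds\,\xi=v$. Then $dt\,\xi\in V$, so $t(g)\in U$. Thus $U$ is saturated.

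Finally, for a closed submanifold of a complete manifold, $\exp V_0$ is the complement of the cut locus in the components meeting $S$, by the usual continuity of the cut time. ∎

**Remark.** If $G$ has a complete 2-metric and closed orbits, the invariant functions $\min\{1,d(\cdot,O)\}$ separate orbits. So, among groupoids with closed orbits, the Hausdorff hypothesis of Theorem B is necessary for a complete 2-metric to exist.

## 5. Proof of Theorem B

Assume $X$ is Hausdorff. Since $\pi$ is open, $X$ is also locally compact and second countable.

Orbits are closed, and therefore embedded. Indeed, an orbit is covered by countably many compact coordinate discs. By Baire's theorem, one of them has interior in the subspace topology. So the inclusion of the orbit is an embedding near one point, and local bisections carry that point to any other.

### 5.1 Part (1)

The implication (c)⇒(b) is trivial. The implication (b)⇒(a) follows from Theorem A(1) and the fact that $\eta^{(0)}$ is a 0-metric. We assume (a) and prove (c).

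**Slices.** Fix $x\in M$, put $H=G_x$, and choose an $H$-invariant inner product on $N_x$. A linearization embeds a small open ball $D\subset N_x$, centred at $0$, as a submanifold of $M$ transverse to the orbits, with $G_D=H\ltimes D$.

Let $E=s^{-1}(D)$. By transversality, $t:E\to W$ is a submersion onto the saturation $W$ of $D$, which is open. Two elements of $E$ with the same target differ by a unique arrow of $G_D$. So $t:E\to W$ is a principal $H$-bundle, and $s:E\to D$ is an equivariant submersion.

**Invariant functions.** Let $\psi$ be a radial bump function with compact support in $D$. Then $\psi\circ s$ descends from $E$ to a smooth invariant function on $W$. It vanishes outside $\pi^{-1}(\pi(\operatorname{supp}\psi))$. This set is closed in $M$ because $X$ is Hausdorff, so the function extends smoothly by zero.

Such functions separate the points of $X$, and their supports in $X$ can be made arbitrarily small. By the usual argument, every open cover of $X$ has a subordinate locally finite partition of unity $(\chi_j)_{j\ge1}$, where each $\chi_j$ has compact support in $X$ and is smooth on $M$. In particular, $F=\sum_jj\chi_j$ is a smooth invariant function that is proper on $X$.

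**A simplicial metric.** We apply the gauge trick of [HF1] to a slice. Let $E_k$ be the manifold of tuples $(e_0,\dots,e_k)$ in $E$ with a common source $z\in D$. Define
$$p_k:E_k\to G_W^{(k)},\qquad p_k(e_0,\dots,e_k)=(e_ie_j^{-1})_{ij}.$$
This map is the pullback of $t:E\to W$ along any vertex map, so it is a principal $H$-bundle.

Since $H$ acts properly on $E$, there is an $H$-invariant metric on $E$. It provides an invariant splitting $\sigma$ of $ds:TE\to s^*TD$ and an invariant cometric $\kappa$ on $\ker ds$. Let $q_D$ be the Euclidean cometric on $D$. Using $\sigma$ in every factor, write
$$T_eE_k\cong T_zD\oplus\bigoplus_{i=0}^k\ker d_{e_i}s,\qquad Q_k=q_D\oplus\kappa_{e_0}\oplus\dots\oplus\kappa_{e_k}.\tag{3}$$
The cometrics $Q_k$ are $H$-invariant. They are compatible with permuting and forgetting the $e_i$. So they descend along $p_k$ to a simplicial metric on $G_W$. Gluing with an invariant partition of unity gives a simplicial metric on $G$.

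The next lemma completes the proof of (1).

**Lemma 5.1.** *Under (a), every 2-metric on $G$ is relatively complete.*

*Proof.* Let $\gamma$ be a ray of finite length with $s\gamma\to x$ and $t\gamma\to y$. Since $X$ is Hausdorff, $\pi(x)=\pi(y)$. Take a slice $D$ at $x$.

Local sections of $t:E\to W$ give $\tau_0<1$ and continuous paths $e_0,e_1:[\tau_0,1]\to E$ with $te_0=s\gamma$ and $te_1=t\gamma$ on $[\tau_0,1)$. Write
$$e_1(\tau)^{-1}\gamma(\tau)e_0(\tau)=(h(\tau),z(\tau))\in H\ltimes D.$$
The path $z=se_0$ lies in a compact ball $D'\subset D$ centred at $0$.

Let $C\subset H$ be a compact neighbourhood of the identity containing $h(\tau_0)$. Choose $\varepsilon>0$ with $r\ge\varepsilon$ on $C\times D'$ and along $e_0$ and $e_1$. Since $D'$ is $H$-invariant, Lemma 3.1 shows that
$$\{h\in H:r\ge\varepsilon\text{ on }\{h\}\times D'\}$$
is a subgroup. It contains $C$, so it is open and closed, and it contains the whole path $h(\tau)$.

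By Lemma 3.1 again, $r(\gamma(\tau))\ge\varepsilon$ for $\tau\ge\tau_0$. So $\gamma$ converges by (R3). ∎

### 5.2 Parts (2) and (3)

Assume (a)–(c). The implications (vi)⇒(v)⇒(iv) and (ii)⇒(i) are clear, and (v)⇒(ii) is Theorem A(2). It remains to prove (i)⇒(iii)⇒(vi) and (iv)⇒(vi). By Lemma 5.1, to prove (vi) it suffices to find a simplicial metric with $\eta^{(0)}$ complete. Let $\bar q$ be the cometric on $M$ of some simplicial metric.

**(i)⇒(iii).** Suppose $G$ is invariantly linearizable around $O$. Give $\nu(O)$ an invariant norm. A saturated neighbourhood of the zero section contains a ball in one fibre, and hence a tube $\{|v|<\varepsilon\}$. Identify this tube with a saturated open set $W\subset M$.

Let $f_0:O\to[0,\infty)$ be smooth and proper, and let $f$ be its pullback to the tube. Over a compact subset of $\pi(W)$ we have $|v|\le\varepsilon'<\varepsilon$ for some $\varepsilon'$, so $(f,\pi)$ is proper. Every orbit of the linear model submerses onto $O$. So every regular value of $f_0$ is a regular value of $f$ on every orbit in $W$. By Sard's theorem, $O$ is tame.

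**(iii)⇒(vi).** If $u$ is a smooth invariant function, then $u\circ s=u\circ t$. Hence $|du|^2$ is invariant for the metric $\eta^{(0)}$ of any $n$-metric. After dividing all the cometrics of our simplicial metric by the invariant function $1+\bar q(dF,dF)$, we may assume $\bar q(dF,dF)\le1$.

*The walls.* Choose countably many pairs $(W_i,f_i)$ as in the definition of tameness, and compact sets $C_i\subset\pi(W_i)$ whose interiors cover $X$. The sets $Y_i=\pi^{-1}(C_i)$ are closed in $M$, and $f_i|_{Y_i}$ is proper. Choose a sequence $i(1),i(2),\dots$ in which every index occurs infinitely often. Choose increasing compact sets $K_m$ whose interiors cover $M$.

We construct compact sets $Z_m$ inductively. At step $m$, put $i=i(m)$. Choose a simultaneous regular value $c_m\ge m$ for $f_i$ that exceeds all values of $f_i$ on the compact set
$$Y_i\cap(K_m\cup Z_1\cup\dots\cup Z_{m-1}).$$
The set $\{y\in Y_i:d_yf_i\circ\rho=0\}$ is closed. Its image under the proper map $f_i|_{Y_i}$ is therefore closed, and it does not contain $c_m$. So for some $\delta_m>0$, the covector $df_i$ is nowhere conormal on
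$$Z_m=\{y\in Y_i:c_m\le f_i(y)\le c_m+\delta_m\}.$$
The sets $Z_m$ are compact, pairwise disjoint and locally finite.

*The metric.* Let $\mathcal O$ be the set of positive definite tensors $q_y\in S^2T_yM$, $y\in M$, such that
$$q_y(df_{i(m)},df_{i(m)})<\delta_m^2\quad\text{whenever }y\in Z_m.\tag{4}$$
It is open by local finiteness, and its fibres are convex. At each point there is at most one constraint, and it concerns a covector outside $N_y^*$. An inner product on $N_y^*$ extends to one on $T_y^*M$ in which that covector is as short as we like.

Lemma 2.2 therefore gives a simplicial metric whose cometric $q$ on $M$ satisfies (4) and agrees with $\bar q$ on conormal spaces. Since $dF$ is conormal, we still have $|dF|\le1$.

*Completeness.* Let $\gamma$ be a ray in $M$ of finite length for this metric. Then $F\gamma$ is bounded, so $\pi\gamma$ stays in a compact subset of $X$.

For any smooth invariant $u$, the continuous invariant function $|du|$ is then bounded along $\gamma$, so $u\gamma$ converges. These functions separate the points of $X$, so $\pi\gamma$ converges. After discarding an initial segment, $\gamma$ lies in a single $Y_i$.

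Suppose $f_i\gamma$ is unbounded. Then, for infinitely many $m$ with $i(m)=i$, the ray has a subarc in $Z_m$ along which $f_i$ runs from $c_m$ to $c_m+\delta_m$. These subarcs are disjoint, and by (4) each has length at least $1$. This contradicts finite length.

So $f_i\gamma$ is bounded. Then $\gamma$ stays in a compact set, and it converges by (R1). Thus $\eta^{(0)}$ is complete.

**(iv)⇒(vi).** Let $p$ be the cometric of a complete 0-metric. Each point has an open neighbourhood on which $a\bar q<p$ for some constant $a>0$. Both cometrics are invariant on conormal spaces. So the same inequality holds on the conormal spaces over the saturation of that neighbourhood.

Combine these constants with an invariant partition of unity, and rescale the simplicial metric by the resulting function. We may then assume $\bar q<p$ on every $N_x^*$.

Let $\mathcal O=\{q:0<q<p\}$. At a point $x$, take the direct sum of $\bar q$ on $N_x^*$ and $p/2$ on the $p$-orthogonal complement of $N_x^*$. This tensor lies in $\mathcal O_x$. Lemma 2.2 gives a simplicial metric whose cometric on $M$ is smaller than $p$. Its $\eta^{(0)}$ dominates a complete metric, so it is complete. This proves (2).

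**Part (3).** The proof of (i)⇒(iii) treated one orbit at a time, so it gives one direction. Conversely, let $O$ be tame, with neighbourhood $W$. The groupoid $G_W$ satisfies (b), and all its orbits are tame. By (2), it is invariantly linearizable around $O$. Since $W$ is saturated, so is $G$. ∎

## 6. Proof of Theorem D

Let $G$ be proper. We first record a fact about tensors on $G$.

> **(†)** If $Q\in\Gamma(S^2TG)$ and $(ds)_*Q=0$, then $(dt)_*Q_g=\beta(B_g)$ for linear maps $B_g:T^*_{t(g)}M\to A_{t(g)}$ depending smoothly on $g$.

Indeed, $\ker ds$ is a subbundle, so $Q=J+J^*$ for a smooth bundle map $J:T^*G\to\ker ds$. On $\ker d_gs$ we have $dt=\rho\circ dR_{g^{-1}}$. Take $B_g=dR_{g^{-1}}\circ J_g\circ(d_gt)^*$.

**Lemma 6.1.** *For every cometric $q$ on $M$, there is a simplicial metric whose cometric $\bar q$ on $M$ lies in $\operatorname{Av}(q)+\mathcal I$.*

*Proof.* This is the gauge trick of [HF1], written as a fibre integral. Define $E_k$, $p_k$ and $Q_k$ as in (3), now with $D=M$, $E=G$, $q_D=q$, the fixed splitting $\sigma$, and any cometric $\kappa$ on $\ker ds$.

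The map $e\mapsto e_i$ identifies the fibre of $p_k$ over $(g_{ij})$ with $t^{-1}(x_i)$. Since $e_j=g_{ji}e_i$ and $\mu$ is left-invariant, the resulting probability measure $\mu$ on this fibre does not depend on $i$. Put
$$\bar q^{(k)}=\int_{\text{fibre of }p_k}(dp_k)_*Q_k\,d\mu .$$
These tensors are smooth. They are positive definite because $p_k$ is a submersion.

Permuting or forgetting the $e_i$ respects the maps $p_k$, the cometrics $Q_k$ and the fibre measures. So $(\bar q^{(k)})$ is a simplicial metric. For $k=0$,
$$\bar q^{(0)}=\operatorname{Av}(q)+\int(dt)_*\kappa\,d\mu,$$
and the last term lies in $\mathcal I$ by (†). ∎

### Part (1)

Lemmas 6.1 and 2.1 give (c)⇒(b), and (b)⇒(a) is trivial. Put
$$\Delta_g=q_{t(g)}-(\lambda_g)_*q_{s(g)}.$$
By integration over the fibres of $t$, condition (c) follows from
$$\Delta_g=\beta(B_g)\quad\text{with }B_g\text{ smooth in }g.\tag{5}$$

**(a)⇒(c) and (a)⇒(d).** Let $q^{(1)}$ be the cometric of a 1-metric extending $\eta$. Applying (†) to $q^{(1)}-\sigma_*q$ gives (5), and hence (c).

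For $a\in\Gamma(A)$, the right-invariant vector field $a^R$ is $s$-related to $0$ and $t$-related to $\rho(a)$. So $\mathcal L_{a^R}q^{(1)}$ is $s$-related to $0$ and $t$-related to $\mathcal L_{\rho(a)}q$. Applying (†) and restricting to the units gives (d).

**(d)⇒(c) when $G$ is source-connected.** We prove (5). By a partition of unity on $G$, it suffices to do so near each arrow $g_0$. We may also change the splitting. Doing so changes $\lambda_g$ by $\rho$ composed with a smooth bundle map, and this does not affect (5).

A compactly supported section $a$ generates bisections $b_a^\tau$, and $\varphi_a^\tau=t\circ b_a^\tau$ is the flow of $\rho(a)$. Conjugation by $b_a^\tau$ induces an automorphism of $A$ that $\rho$ intertwines with $d\varphi_a^\tau$. So $(\varphi_a^\tau)_*$ preserves $\mathcal I$, and by (d),
$$q-(\varphi_a^1)_*q=\int_0^1(\varphi_a^\tau)_*\mathcal L_{\rho(a)}q\,d\tau=\beta(B_a).$$
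When $a$ ranges over a finite-dimensional space of sections, we can write $\mathcal L_{\rho(a)}q=\beta(C_a)$ with $C_a$ linear in $a$. Then $B_a$ depends smoothly on $a$.

Since $G$ is source-connected, $g_0$ lies on a finite product $b$ of such bisections. For $\varphi=t\circ b$ we get $q-\varphi_*q\in\mathcal I$.

Let $a$ range over a space of compactly supported sections that evaluates isomorphically onto $A_{t(g_0)}$. Then
$$q-(\varphi_a^1\varphi)_*q=\big(q-(\varphi_a^1)_*q\big)+(\varphi_a^1)_*(q-\varphi_*q)=\beta(B'_a),$$
with $B'_a$ smooth in $a$. The map $(a,z)\mapsto(b_a^1b)(z)$ is a local diffeomorphism at $(0,s(g_0))$, and it sends that point to $g_0$. Its derivative in $z$ is a local splitting of $ds$ for which $\lambda=d(\varphi_a^1\varphi)$. For this splitting, the last display is (5).

### Part (2)

For $\xi\in N^*_{t(g)}$, the covector $\lambda_g^*\xi$ is the conormal action of $g^{-1}$ on $\xi$. So if $\eta$ is a 0-metric, then $\operatorname{Av}(q)$ agrees with $q$ on conormal spaces. The same then holds for the cometric $\bar q$ of Lemma 6.1. Apply Lemma 2.2 to $\bar q$ and
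$$\mathcal O=\{q':(1+\varepsilon)^{-1}q<q'<(1+\varepsilon)q\}.$$

### Part (3)

Let $SU(2)$, viewed as the unit quaternions, act on $S^4=\mathbb H\cup\{\infty\}$ by left multiplication. The orbits are $0$, $\infty$ and the spheres $|x|=\text{const}$. Use the product splitting on $SU(2)\times S^4$ and Haar measure. Then $\operatorname{Av}$ is the ordinary average over the group.

Let $q_0$ be the round cometric, which is invariant. Let $\psi:\mathbb H\to[0,1]$ be a bump function equal to $1$ near $0$. In coordinates $(x,\xi)$ on $T^*\mathbb H=\mathbb R^4\times\mathbb R^4$, define the quadratic form
$$q(x,\xi)=q_0(x,\xi)+\psi(x)\,(x_1\xi_2-x_2\xi_1)\,\xi_1 .$$
It is positive definite if the support of $\psi$ is small enough. The vector field $x_1\partial_2-x_2\partial_1$ is tangent to every orbit. So $q=q_0$ on conormal spaces, and $q$ defines a 0-metric.

For a cometric $q'$, let $\Lambda(q')$ be the term linear in $x$ of its Taylor expansion at $0$. An invariant cometric has $\Lambda=0$, because $-1\in SU(2)$.

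Suppose $q'$ extends to a 1-metric. By (1), $q'-\operatorname{Av}(q')\in\mathcal I$. So $\Lambda(q')$ belongs to the finite-dimensional space
$$\mathcal P=\Big\{\sum_{e\in\{\mathbf i,\mathbf j,\mathbf k\}}\langle\xi,ex\rangle\,l_e(\xi)\ :\ l_e\text{ linear forms}\Big\}.$$
This condition is closed under $C^1$-limits. It therefore suffices to show that
$$\Lambda(q)=(x_1\xi_2-x_2\xi_1)\xi_1$$
is not in $\mathcal P$.

Suppose it were. Taking gradients in $x$ gives
$$\xi_1\,(\xi_2,-\xi_1,0,0)=-\sum_el_e(\xi)\,e\xi .$$
The vectors $\mathbf i\xi,\mathbf j\xi,\mathbf k\xi$ are orthogonal and have length $|\xi|$. Taking squared norms gives the polynomial identity
$$\xi_1^2(\xi_1^2+\xi_2^2)=(\xi_1^2+\xi_2^2+\xi_3^2+\xi_4^2)\sum_el_e(\xi)^2 .$$
At the complex point $\xi=(1,0,\sqrt{-1},0)$ this reads $1=0$, a contradiction. ∎
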